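\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mbox{${\rm C}^*$}}
\newcommand{\oa}{\otimes_{alg}}
\newcommand{\I}{\mathcal{I}(A,B)}
\newcommand{\J}{\mathcal{J}(A,B)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemme}{LEMMA}[section]
\newtheorem{defi}[lemme]{DEFINITION}
\newtheorem{prop}[lemme]{PROPOSITION}
\newtheorem{theo}[lemme]{THEOREM}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\par\vskip12pt}

\title{An elementary proof of Blanchard's theorem\\
on tensor products over $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchard showed that the algebraic tensor product over $C(X)$ of two
$C(X)$-algebras has a least and a greatest \Cs-norm as soon as one factor is a
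continuous field. For arbitrary factors it may have no \Cs-norm, but the two
extreme norms exist on a canonical quotient. We give short proofs of these
results, with no assumption of unitality, separability or metrizability. The
main tools are the Hahn--Banach theorem and the point of least norm in a convex
set of matrices. Takesaki's theorem on the spatial norm is obtained as a
special case.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

By a theorem of M.~Takesaki \cite{ta}, every \Cs-norm on the algebraic tensor
product $A\oa B$ of two \Cs-algebras dominates the spatial norm. E.~Blanchard
\cite{bl1} found the counterpart of this theorem for the $C(X)$-algebras of
G.G.~Kasparov \cite{kas}. In that setting the mere existence of a \Cs-norm is a
problem, which T.~Giordano and J.~Mingo \cite{gm} had considered for $C(X)$ a
von Neumann algebra. It comes down to a question of G.A.~Elliott, that of
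comparing the two ideals below.

\begin{defi}
Let $X$ be a compact Hausdorff space and let $A$, $B$ be $C(X)$-algebras, with
fibres $A_x$, $B_x$. For $\alpha\in A\oa B$, write $\alpha_x$ for its image in
$A_x\oa B_x$. We put
\begin{align*}
\I&={\rm span}\,\{fa\otimes b-a\otimes fb:\ f\in C(X),\ a\in A,\ b\in B\},\\
\J&=\{\alpha\in A\oa B:\ \alpha_x=0\mbox{ for all }x\in X\},
\end{align*}
\[
\|\alpha\|_m=\sup_{x\in X}\|\alpha_x\|_{\min},\qquad
\|\alpha\|_M=\sup_{x\in X}\|\alpha_x\|_{\max}.
\]
\end{defi}

Both subspaces are involutive ideals, $\I\subset\J$, and $(A\oa B)/\I$ is the
algebraic tensor product over $C(X)$. Both suprema are \Cs-semi-norms with
kernel $\J$. This note is devoted to a new proof of the following statement,
which gathers the main results of \cite{bl1}.

\begin{theo}\label{main} {\rm (Blanchard)}
Let $A$ and $B$ be $C(X)$-algebras.
\begin{enumerate}
\item[a)] A \Cs-semi-norm on $A\oa B$ which vanishes on $\I$ is dominated by
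$\|\;\|_M$, and so vanishes on $\J$.
\item[b)] The least and the greatest \Cs-norms on $(A\oa B)/\J$ are $\|\;\|_m$
and $\|\;\|_M$.
\item[c)] If $A$ or $B$ is a continuous field, then $\I=\J$. Hence $\|\;\|_m$
and $\|\;\|_M$ are then the least and the greatest \Cs-norms on $(A\oa B)/\I$.
\item[d)] For $X=[0,1]$, there are separable commutative $A$ and $B$ such that
$(A\oa B)/\I$ has no \Cs-norm.
\end{enumerate}
\end{theo}

Section \ref{norms} treats a) and b). In \cite{bl1}, as later in
\cite[lemma 2.7]{ew}, the maximal norm is handled through the computation of the
fibres of $A\otimes_{\max}B$ made in \cite{bl2}; we only use Schur's lemma. For
the minimal norm, \cite{bl1} follows Takesaki's scheme (invariant sets of pure
states, then an abelian factor, then unital factors) and ends by extending norms
to unitizations. We replace these four stages by one inequality and the
Hahn--Banach theorem.

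Section \ref{ideals} treats c) and d). The proof of c) in \cite{bl1} is an
induction on the length of a tensor. It rests on the existence of continuous
fields of states \cite{bl2} and, when $X$ is not metrizable, on a lemma of
E.~Kirchberg and S.~Wassermann \cite{kw}. We need none of this: we construct one
matrix over $C(X)$ and move it across the tensor sign. For d) we keep
Blanchard's algebras, but his inductive analysis of a functional equation gives
way to the fact that, over a field, a tensor product of two non-zero vectors is
non-zero. The origins of the ideas we borrow are indicated after the proofs.

\section{Preliminaries}

A $C(X)$-algebra is a \Cs-algebra $A$ together with a unital $*$-homomorphism of
$C(X)$ into the centre of the multiplier algebra $M(A)$. Its fibre $A_x$ is the
quotient of $A$ by the closed span of the products $fa$ with $f(x)=0$. Writing
$a_x$ for the class of $a$, we have $(fa)_x=f(x)a_x$. One calls $A$ a continuous
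field if $x\mapsto\|a_x\|$ is continuous for each $a\in A$.

A non-degenerate representation of $A$ extends uniquely to a unital
representation of $M(A)$, with values in the same bicommutant, and we use the
same letter for both. In an irreducible representation $C(X)$ acts by scalars,
that is, by evaluation at some point $x$, so that the representation factors
through $A_x$. Thus
\begin{equation}\label{sup}
\|a\|=\sup_{x\in X}\|a_x\|\qquad(a\in A).
\end{equation}

From the theory of tensor products we take only the following basic facts
(\cite[chapter 3]{bo}).
\begin{itemize}
\item A non-degenerate $*$-representation $\Pi:A\oa B\to\cL(\cH)$ has the form
$\Pi(a\otimes b)=\pi(a)\sigma(b)$, where $\pi$ and $\sigma$ are commuting
non-degenerate representations of $A$ and $B$. We write $\Pi=\pi\times\sigma$.
The extensions of $\pi$ and $\sigma$ to $M(A)$ and $M(B)$ still commute.
\item The \Cs-norm $\|\alpha\|_{\max}$ is the supremum of all the
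$\|\Pi(\alpha)\|$.
\item The spatial \Cs-norm $\|\alpha\|_{\min}$ equals
$\|(\rho\otimes\tau)(\alpha)\|$ for any faithful representations $\rho$ and
$\tau$. Taking direct sums, it is also the supremum of
$\|(\rho\otimes\tau)(\alpha)\|$ over irreducible $\rho$ and $\tau$.
\end{itemize}
The minimality of $\|\;\|_{\min}$ will not be used.

\section{The extreme \Cs-norms on $(A\oa B)/\J$}\label{norms}

Parts a) and b) of theorem \ref{main} follow from the two propositions of this
section.

\subsection{The maximal norm}

\begin{prop}\label{max}
If a \Cs-semi-norm $\|\;\|_\beta$ on $A\oa B$ vanishes on $\I$, then
$\|\;\|_\beta\leq\|\;\|_M$.
\end{prop}
\begin{proof}
Let $\Pi=\pi\times\sigma$ be an irreducible representation of the Hausdorff
completion of $A\oa B$ for $\|\;\|_\beta$. For $f\in C(X)$ we have
\[
\pi(f)\Pi(a\otimes b)=\Pi(fa\otimes b)=\Pi(a\otimes fb)=\sigma(f)\Pi(a\otimes b),
\]
so $\pi(f)=\sigma(f)$. This operator commutes with $\sigma(B)$ and $\pi(A)$, and
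is therefore a scalar. Hence there is $x\in X$ with $\pi(f)=\sigma(f)=f(x)1$ for
all $f$. Then $\pi$ and $\sigma$ factor through $A_x$ and $B_x$, which gives
$\|\Pi(\alpha)\|\leq\|\alpha_x\|_{\max}\leq\|\alpha\|_M$. It remains to take the
supremum over $\Pi$.
\end{proof}

\subsection{The minimal norm}

\begin{prop}\label{min}
If a \Cs-semi-norm $\|\;\|_\beta$ on $A\oa B$ has kernel $\J$, then
$\|\;\|_\beta\geq\|\;\|_m$.
\end{prop}
\begin{proof}
Choose a non-degenerate representation $\Pi=\pi\times\sigma$ on a Hilbert space
$\cH$ such that $\|\Pi(\alpha)\|=\|\alpha\|_\beta$ for all $\alpha$. Let $\rho$
and $\tau$ be irreducible representations of $A$ and $B$ which factor through
$A_x$ and $B_x$ for the same point $x$. We must show that
$\|(\rho\otimes\tau)(\alpha)\|\leq\|\alpha\|_\beta$. Fix unit vectors $\xi$ and
$\eta$ in the spaces of $\rho$ and $\tau$, and let $\varphi$ and $\psi$ be the
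pure states of $M(A)$ and $M(B)$ which they define.

\vskip6pt
We claim that, for self-adjoint $h\in M(A)$ and $k\in M(B)$,
\begin{equation}\label{key}
\varphi(h)+\psi(k)\leq\|\pi(h)+\sigma(k)\|.
\end{equation}
Take real numbers $r<\varphi(h)$ and $s<\psi(k)$, and put $a=(h-r)_+$,
$b=(k-s)_+$. As $\varphi(a)>0$ and $\psi(b)>0$, there are $u\in A$ and $v\in B$
with $\rho(au)\neq0$ and $\tau(bv)\neq0$. Then $(au)_x\otimes(bv)_x\neq0$, so
$\Pi(au\otimes bv)\neq0$, and a fortiori $\pi(a)\sigma(b)\neq0$. A unit vector
$\zeta$ in the range of this operator lies in the ranges of both $\pi(a)$ and
$\sigma(b)$. Since $a(h-r)a\geq0$ and $b(k-s)b\geq0$, it satisfies
$\langle\zeta,\pi(h)\zeta\rangle\geq r$ and
$\langle\zeta,\sigma(k)\zeta\rangle\geq s$. Thus $\|\pi(h)+\sigma(k)\|\geq r+s$,
and the claim follows.

\vskip6pt
By (\ref{key}) applied to $\pm(h,k)$, the formula
$\pi(h)+\sigma(k)\mapsto\varphi(h)+\psi(k)$ defines a contractive real-linear
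functional on a space of self-adjoint operators, and it sends $1$ to $1$. The
Hahn--Banach theorem extends it to a state $\omega$ of $\cL(\cH)$, with
$\omega\circ\pi=\varphi$ and $\omega\circ\sigma=\psi$.

For $0\leq b\leq1$ in $B$, the functional $a\mapsto\omega(\pi(a)\sigma(b))$ on
$M(A)$ lies between $0$ and the pure state $\varphi$. It is therefore a multiple
of $\varphi$, and evaluation at $1$ shows that it is $\psi(b)\varphi$. By
linearity, $\omega\circ\Pi=\varphi\otimes\psi$. Consequently, for
$\alpha,\gamma\in A\oa B$,
\begin{align*}
\|(\rho\otimes\tau)(\alpha\gamma)(\xi\otimes\eta)\|^2
&=\omega(\Pi(\gamma^*\alpha^*\alpha\gamma))\\
&\leq\|\alpha\|_\beta^2\;\omega(\Pi(\gamma^*\gamma))
=\|\alpha\|_\beta^2\;\|(\rho\otimes\tau)(\gamma)(\xi\otimes\eta)\|^2 .
\end{align*}
As $\xi\otimes\eta$ is cyclic for $\rho\otimes\tau$, this is the required bound.
\end{proof}

\noindent{\sl Remark:} When $X$ is a point, this is Takesaki's theorem. The last
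paragraph of the proof is the classical ending of his argument
(\cite{ta}, \cite{bl1}); the change lies in the way $\omega$ is produced. That
non-vanishing of products of commuting operators forces states to have joint
extensions is the content of a theorem of H.~Roos \cite{ro}, and obtaining
prescribed marginals from an inequality such as (\ref{key}) is the method of
V.~Strassen \cite{st} for probability measures. Neither result is used above.

\section{Do the ideals $\I$ and $\J$ agree?}\label{ideals}

Consider first an elementary tensor $a\otimes b\in\J$, with $A$ a continuous
field. The continuous function $f(x)=\|a_x\|^{1/2}$ annihilates $b$ and divides
$a$, say $a=fc$. Therefore $a\otimes b=fc\otimes b-c\otimes fb$. We shall treat
a sum of $n$ tensors in the same way, with an $n\times n$ matrix in place of
$f$. The next lemma supplies this matrix.

\begin{lemme}\label{matrix}
Let $(p_x)_{x\in X}$ be semi-norms on $\C^n$ such that
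$(x,\lambda)\mapsto p_x(\lambda)$ is continuous. There is a positive element
$G\in M_n(C(X))$ such that, for all $x\in X$ and $\lambda\in\C^n$,
\begin{enumerate}
\item[i)] $p_x(\lambda)^2\leq\langle\lambda,G(x)\lambda\rangle$;
\item[ii)] $G(x)\lambda=0$ whenever $p_x(\lambda)=0$.
\end{enumerate}
\end{lemme}
\begin{proof}
Let $\Sigma_x$ be the set of hermitian matrices $H$ such that
$p_x(\lambda)^2\leq\langle\lambda,H\lambda\rangle$ for all $\lambda$. It is a
closed convex set of positive matrices, and it contains $\kappa1$, where
$\kappa=\max\{p_y(\lambda)^2:y\in X,\ |\lambda|=1\}$. Define $G(x)$ to be the
unique element of $\Sigma_x$ of least Hilbert--Schmidt norm $\|\;\|_2$. Then i)
holds, and $\tr G(x)\leq\sqrt n\,\|G(x)\|_2\leq n\kappa$.

If $Q$ is the orthogonal projection onto $(\ker p_x)^\perp$, then
$p_x\circ Q=p_x$, so $QG(x)Q\in\Sigma_x$. As $\|QG(x)Q\|_2\leq\|G(x)\|_2$,
uniqueness gives $G(x)=QG(x)Q$, whence ii).

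To prove continuity, put
$\varepsilon=\max_{|\lambda|=1}|p_x(\lambda)^2-p_y(\lambda)^2|$, which tends to
$0$ as $y\to x$. The point of least norm in the convex set $\Sigma_x$ satisfies
$\tr[G(x)(H-G(x))]\geq0$ for all $H\in\Sigma_x$. Since
$G(y)+\varepsilon1\in\Sigma_x$, we get
\[
\tr\bigl[G(x)\bigl(G(x)-G(y)\bigr)\bigr]\leq\varepsilon\tr G(x)\leq
n\kappa\varepsilon .
\]
Exchanging $x$ and $y$ and adding, we find
$\|G(x)-G(y)\|_2^2\leq2n\kappa\varepsilon$.
\end{proof}

By symmetry, part c) of theorem \ref{main} reduces to the following statement.

\begin{prop}\label{equal}
Suppose that $A$ is a continuous field. Then $\J=\I$ for every $C(X)$-algebra
$B$.
\end{prop}
\begin{proof}
Let $\alpha=\sum_{i=1}^na_i\otimes b_i\in\J$. Regard $a=(a_i)$ as a row and
$b=(b_i)$ as a column, so that $aT$ and $Tb$ make sense for $T\in M_n(C(X))$.
Rows are normed by the largest norm of an entry. The semi-norms
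\[
p_x(\lambda)=\Bigl\|\sum_i\lambda_i(a_i)_x\Bigr\|
\]
are continuous in $x$ by hypothesis, and Lipschitz in $\lambda$ uniformly in
$x$. Let $G$ be given by lemma \ref{matrix} and put $R=G^{1/4}\in M_n(C(X))$.

\vskip6pt
{\sl The matrix $R$ annihilates $b$.} Let $x\in X$, let $\theta$ be a linear
functional on $B_x$, and put $\lambda_i=\theta((b_i)_x)$. Then
$p_x(\lambda)=\|(id\otimes\theta)(\alpha_x)\|=0$, so $G(x)\lambda=0$ by ii), and
$R(x)\lambda=0$. In other words, $\theta$ vanishes on every entry of $(Rb)_x$.
As $\theta$ and $x$ are arbitrary, (\ref{sup}) gives $Rb=0$.

\vskip6pt
{\sl The matrix $R$ divides $a$.} Condition i) reads
$p_x(\lambda)\leq|R(x)^2\lambda|$. Applying it to the columns of $T(x)$ and
using (\ref{sup}), we obtain
\[
\|aT\|\leq\|R^2T\|\qquad(T\in M_n(C(X))).
\]
For $\varepsilon>0$, put $c_\varepsilon=a(R+\varepsilon)^{-1}$. Functional
calculus gives $\|R^2(R+\varepsilon)^{-1}-R\|\leq\varepsilon$, so
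$\|c_\varepsilon-c_\delta\|\leq\varepsilon+\delta$. Hence $c_\varepsilon$
converges to a row $c\in A^n$ as $\varepsilon\to0$, and the identity
$a=c_\varepsilon(R+\varepsilon)$ becomes $a=cR$.

\vskip6pt
From $a=cR$ and $Rb=0$ we conclude that
\[
\alpha=\sum_{i,j}\bigl(R_{ij}c_i\otimes b_j-c_i\otimes R_{ij}b_j\bigr),
\]
which belongs to $\I$.
\end{proof}

\noindent{\sl Remarks:} {\bf 1.} Lemma \ref{matrix} is modelled on the
L\"owner--John ellipsoid, whose continuity A.~Chirvasitu \cite{ch1} used to
renorm Banach bundles of constant finite rank. Here the rank of $p_x$ may jump.
Minimizing the Hilbert--Schmidt norm, rather than optimizing a volume, makes the
construction insensitive to these jumps. Division by a fractional power is a
standard device (\cite[proposition 1.4.5]{pe}), and its scalar form occurs in
\cite{bl1}.

\vskip6pt\noindent
{\bf 2.} The proof writes an element of $\J$ of length $n$ as a sum of $n^2$
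generators of $\I$. It never multiplies two elements of $A$ or of $B$, so it
applies as well to the section modules of two Banach bundles, one of which has
continuous norm. For two topologically finitely generated continuous bundles,
the algebraic tensor product of the section modules is described in \cite{ch2}.

\vskip12pt
We turn to part d), for which we use the algebras introduced in \cite{bl1}. Let
$S$ and $T$ be disjoint countable dense subsets of $X=[0,1]$. Let $A=c_0(S)$ and
$B=c_0(T)$ be the algebras of functions vanishing at infinity on the discrete
sets $S$ and $T$, with $C(X)$ acting by pointwise multiplication.

\begin{prop}
For these algebras, $(A\oa B)/\I$ is non-zero, and its only \Cs-semi-norm is
zero.
\end{prop}
\begin{proof}
If $x\notin S$ and $s\in S$, then $\delta_s=f\delta_s$ for any $f\in C(X)$ with
$f(s)=1$ and $f(x)=0$. So $A_x=0$ for $x\notin S$, and likewise $B_x=0$ for
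$x\notin T$. Thus $\|\;\|_M=0$, and the second assertion follows from
proposition \ref{max}.

By Zorn's lemma, choose a family $\cU$ of non-empty open subsets of $X$ which is
stable under finite intersections and maximal with this property. By maximality,
an open set either belongs to $\cU$ or is disjoint from a member of $\cU$. Let
$K$ be the ring of continuous complex functions defined on members of $\cU$, two
functions being identified when they agree on a member of $\cU$. Applying the
above alternative to the open set $\{f\neq0\}$ shows that each $f\in K$ is
invertible or zero. So $K$ is a field.

Let $E_S$ be the space of all functions $S\to\C$, modulo those which vanish on
$S\cap U$ for some $U\in\cU$, and define $E_T$ similarly. These are $K$-vector
spaces under pointwise multiplication. The linear map
\[
A\oa B\longrightarrow E_S\otimes_KE_T,\qquad a\otimes b\longmapsto[a]\otimes[b],
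\]
vanishes on $\I$, because $C(X)$ acts on both factors through $K$. Since $S$ and
$T$ are countable, we can choose $a\in A$ and $b\in B$ without zeros. Since $S$
and $T$ are dense, $[a]\neq0$ and $[b]\neq0$. As $K$ is a field,
$[a]\otimes[b]\neq0$, and so $a\otimes b\notin\I$.
\end{proof}

This completes the proof of theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{bl1} E. Blanchard, {\it Tensor products of $C(X)$-algebras over
$C(X)$}, Ast\'erisque {\bf 232} (1995), 81--92; arXiv:math/0012125.

\bibitem{bl2} E. Blanchard, {\it D\'eformations de \Cs-alg\`ebres de Hopf},
Bull. Soc. Math. France {\bf 124} (1996), 141--215.

\bibitem{bo} N.P. Brown and N. Ozawa, {\it \Cs-algebras and finite-dimensional
approximations}, Graduate Studies in Mathematics {\bf 88}, Amer. Math. Soc.,
2008.

\bibitem{ch1} A. Chirvasitu, {\it Non-commutative branched covers and bundle
unitarizability}, arXiv:2409.03531.

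\bibitem{ch2} A. Chirvasitu, {\it Symmetric monoidal categories of
conveniently-constructible Banach bundles}, arXiv:2406.11221.

\bibitem{ew} S. Echterhoff and D.P. Williams, {\it Crossed products by
$C_0(X)$-actions}, J. Funct. Anal. {\bf 158} (1998), 113--151; cited with the
numbering of arXiv:funct-an/9706003.

\bibitem{gm} T. Giordano and J.A. Mingo, {\it Tensor products of \Cs-algebras
over abelian subalgebras}, J. London Math. Soc. {\bf 55} (1997), 170--180.

\bibitem{kas} G.G. Kasparov, {\it Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. {\bf 91} (1988), 147--201.

\bibitem{kw} E. Kirchberg and S. Wassermann, {\it Operations on continuous
bundles of \Cs-algebras}, Math. Ann. {\bf 303} (1995), 677--697.

\bibitem{pe} G.K. Pedersen, {\it \Cs-algebras and their automorphism groups},
Academic Press, 1979.

\bibitem{ro} H. Roos, {\it Independence of local algebras in quantum field
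theory}, Comm. Math. Phys. {\bf 16} (1970), 238--246.

\bibitem{st} V. Strassen, {\it The existence of probability measures with given
marginals}, Ann. Math. Statist. {\bf 36} (1965), 423--439.

\bibitem{ta} M. Takesaki, {\it On the cross-norm of the direct product of
\Cs-algebras}, T\^ohoku Math. J. {\bf 16} (1964), 111--122.

\end{thebibliography}

\end{document}
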